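\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

\title{Pinned distances for cubic and higher degree metrics in vector spaces over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the pinned Erd\H{o}s--Falconer problem for the metric $x_1^n+\dots+x_d^n$ on $\F_q^d$. In every even dimension we lower the exponent $\frac{d+1}{2}$ to $\frac d2+\frac13$: most points of a set of that size are at $\gtrsim q$ different distances from the set. Over prime fields we also treat smaller sets, and in odd dimensions our estimate for the cubic metric is optimal for every cardinality. The proofs use the polynomial method and the Frobenius map in place of exponential sums.
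\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Erd\H{o}s distance problem}

Erd\H{o}s \cite{E46} asked how few distances a finite subset of Euclidean space can determine. We are concerned with the version of this question over the field $\F_q$ with $q$ elements. Fix $n,d\ge2$ and put $\|x\|_n=x_1^n+\dots+x_d^n$. For a nonempty set $E\subset\F_q^d$ and a point $x$, called the pin, let
$$\Delta_n(x,E)=\{\|x-y\|_n:y\in E\},\qquad \Delta_n(E)=\bigcup_{x\in E}\Delta_n(x,E),\qquad t(E)=\max_{x\in E}\#\Delta_n(x,E).$$
The distance problem asks for lower bounds on $\#\Delta_n(E)$. The harder pinned problem asks for lower bounds on $t(E)$. All constants depend only on $n$ and $d$ unless indicated otherwise, and $X\lesssim Y$ stands for $X\le CY$.

The basic obstruction is the following. Suppose that $\omega^n=-1$ for some $\omega\in\F_q$, as is always the case for odd $n$. When $d$ is even, the $q^{d/2}$ points $(a_1,\omega a_1,a_2,\omega a_2,\dots)$ determine only the distance $0$. When $d$ is odd and $q$ is prime, let a last coordinate run through $1,\dots,J$, where $J\le q$. This gives
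\begin{equation}\label{example}
\#E=Jq^{\frac{d-1}2},\qquad \#\Delta_n(E)\le 2J.
\end{equation}
The following conjecture of Iosevich and Koh \cite{IK} must therefore be restricted to even $d$.

\begin{conjecture}\label{conj}
If $\#E\ge Cq^{d/2}$ with $C$ large enough, then $\#\Delta_n(E)\ge c_\epsilon q^{1-\epsilon}$ for every $\epsilon>0$.
\end{conjecture}

\section{Previous results}

Iosevich and Rudnev \cite{IR} showed that $\Delta_2(E)=\F_q$ once $\#E\ge Cq^{(d+1)/2}$. The main theorem of \cite{IK} extends this to other metrics.

\begin{theorem}[Iosevich and Koh]\label{ik}
Let $q$ be prime. Assume that $n=3$ and $q\equiv1\pmod 3$, or that $d=2$. If $\#E\ge Cq^{(d+1)/2}$ with $C$ large enough, then $\Delta_n(E)=\F_q$.
\end{theorem}

Koh and Shen \cite{KS} treated general diagonal polynomials, and obtained a positive proportion of the pinned distances with the same exponent. For $n\ge3$ no smaller pinned exponent seems to be known for arbitrary sets. For small sets in the plane over a prime field, Le Quang-Ham \cite{LQH} proved that $\#\Delta_n(E)\gtrsim\min\{q,(\#E)^{2/3}\}$, apart from degenerate cases. His proof extends the method by which Lewko \cite{L} established the Szemer\'edi--Trotter theorem in positive characteristic; see also Miao and Xie \cite{MX}.

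Much more is known for $n=2$. The exponent $\frac{d+1}2$ is sharp in odd dimensions \cite{HIKR}. In the plane it was lowered to $\frac43$ in \cite{CEHIK}, and in \cite{HLR} for pinned distances. Zhang \cite{Z} obtained the unpinned exponent $\frac d2+\frac13$ for even $d$. Over prime fields the pinned exponent $\frac d2+\frac14$ is proved in \cite{MPPRS} for $d=2$ and in \cite{PSX} for all even $d$. Also over prime fields, Pham, Shen, Tran and Xue \cite{PSTX} recently proved Conjecture \ref{conj} for $n=2$ and even $d$. These arguments use features of quadratic forms, such as rigid motions, flat bisectors and Gauss sums, which are not available when $n\ge3$.

\section{Main results of this paper}

We assume throughout that the characteristic of $\F_q$ does not divide $n(n-1)$.

\subsection{Distances determined by a single set}

Our first result lowers the exponent $\frac{d+1}{2}$ in every even dimension. The order $q$ need not be prime.

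\begin{theorem}\label{main}
Let $d$ be even. There are $C,c>0$ such that for every $E\subset\F_q^d$, all but at most $Cq^{\frac d2+\frac13}$ points $x\in E$ satisfy
$$\#\Delta_n(x,E)\ge cq.$$
\end{theorem}

Over prime fields we can handle smaller sets as well.

\begin{theorem}\label{prime}
Let $q$ be prime and let $E\subset\F_q^d$ be nonempty. If $d$ is odd, then
\begin{equation}\label{odd}
t(E)\gtrsim\min\Big\{q,\ \frac{\#E}{q^{(d-1)/2}}\Big\}.
\end{equation}
If $d$ is even and $\#E\ge Cq^{d/2}$ with $C$ large enough, then
\begin{equation}\label{even}
t(E)\gtrsim\min\Big\{q,\ \Big(\frac{\#E}{q^{d/2-1}}\Big)^{3/4}\Big\}.
\end{equation}
When $d=2$, (\ref{even}) holds for every $E$ with $\Delta_n(E)\ne\{0\}$.
\end{theorem}

By (\ref{example}), the estimate (\ref{odd}) is optimal for every cardinality when $-1$ is an $n$-th power, and in particular for the cubic metric. Under the hypothesis of Conjecture \ref{conj}, (\ref{even}) gives $\gtrsim q^{3/4}$ distances from a single point. In the plane it replaces the exponent $\frac23$ of \cite[Corollary 3.2]{IK} and \cite{LQH} by $\frac34$.

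The sets in (\ref{example}) lie in hyperplanes. If this is excluded, the exponent $\frac{d+1}2$ can be lowered in odd dimensions too.

\begin{theorem}\label{spread}
Let $d\ge3$, and suppose that no affine hyperplane contains more than $\#E/(4d)$ points of $E\subset\F_q^d$. If $\#E\ge Cq^{\frac{d^2}{2d-1}}(\log q)^C$ with $C$ large enough, then $t(E)\gtrsim q$.
\end{theorem}

The number $\frac{d^2}{2d-1}=\frac d2+\frac14+\frac1{8d-4}$ is the exponent of Du and Zhang \cite{DZ} in the Euclidean problem. Over finite fields it appears in \cite{CEHIK}, for Cartesian products and $n=2$.

\subsection{Distances between pairs of sets}

In the plane we obtain almost all distances, and the pins need not belong to the set.

\begin{theorem}\label{pairs}
Let $n\ge3$ and $0<\epsilon<1$, and let $F\subset\F_q^2$ be nonempty. Then
$$\#\{x\in\F_q^2:\#\Delta_n(x,F)\le(1-\epsilon)q\}\lesssim\frac{q^4}{\epsilon^2(\#F)^2}.$$
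\end{theorem}

Thus most points of $E$ determine at least $(1-\epsilon)q$ distances to $F$ when $\#E\cdot(\#F)^2\ge C\epsilon^{-2}q^4$. The condition in \cite{IK} for pairs of planar sets is $\#E\cdot\#F\ge Cq^3$.

\begin{remark}
We do not prove Conjecture \ref{conj}, and we do not claim that the exponents $\frac13$ and $\frac34$ are sharp. Unlike Theorem \ref{ik}, our results do not produce every distance.
\end{remark}

\begin{remark}
From Lewko \cite{L} we take the idea of studying polynomials that have high contact, at each point of the set, with an auxiliary curve depending on a generic parameter. Here the curves are replaced by spheres, and the parameter is the pin, which moves on varieties of every dimension. The use of the Frobenius map at rational points is in the spirit of St\"ohr and Voloch \cite{SV}.
\end{remark}

\section{Algebraic preliminaries and notation}\label{prelim}

Let $k$ be the algebraic closure of $\F_q$. We work in $k^m$, $m\le d$, with coordinates $w$, and write $w^q=(w_1^q,\dots,w_m^q)$. Let $\Pi_D$ be the space of polynomials of degree at most $D$. Let $\mathfrak m_y$ be the ideal of a point $y$, and let $\mult_yf$ be the multiplicity of $f$ at $y$. If a square matrix of polynomials has corank $j$ at a point, then its determinant has multiplicity at least $j$ there.

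\subsection{B\'ezout's theorem}

We use the following standard forms of B\'ezout's theorem; see \cite[Chapters 8 and 12]{F}. Here $V\subset k^m$ is irreducible of dimension $l$.

(B1) The degrees of the components of an intersection of varieties add up to at most the product of the degrees of the varieties. If $f$ does not vanish identically on $V$, the components of $V\cap\{f=0\}$ may be counted with the order of vanishing of $f$.

(B2) The intersection multiplicities at the isolated points of $V\cap\{f_1=\dots=f_l=0\}$ add up to at most $\deg V\prod\deg f_j$. The multiplicity at $y$ is at least $\prod h_j$ if each $f_j$ agrees on $V$ with an element of $\mathfrak m_y^{h_j}$.

(B3) If $\rho_1,\dots,\rho_l\in k(V)$ are algebraically independent and $\rho_j$ is a ratio of elements of $\Pi_{D_j}$, then $[k(V):k(\rho_1,\dots,\rho_l)]\le\deg V\prod D_j$. In the other direction, B\'ezout's theorem in $(\mathbb P^1)^m$ gives
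$$\deg V\le l!\sum_J[k(V):k(w_j:j\in J)],$$
where $J$ runs over the sets of $l$ coordinates that are algebraically independent on $V$.

\begin{definition}
Let $l\ge1$ and $\beta\ge1$. A finite set $A$ \emph{can be cut on $V$ at cost $\beta$} if $A\cap V$ is covered by irreducible subvarieties $V'\subsetneq V$ with
$$\sum_{V'}\beta^{\dim V'}\deg V'\lesssim\beta^{l}\deg V.$$
\end{definition}

The cost may be increased, or changed by a constant factor. A subset of $\F_q^m$ can always be cut at cost $q$, because some $w_j^q-w_j$ does not vanish identically on $V$.

\begin{lemma}\label{count}
Let $\beta_1\ge\dots\ge\beta_l\ge1$. Suppose that, for $1\le j\le l$, the set $A$ can be cut at cost $\beta_j$ on every irreducible $j$-dimensional subvariety of $V$. Then $\#(A\cap V)\lesssim\beta_1\cdots\beta_l\deg V$.
\end{lemma}

\begin{proof}
Use induction on $l$ and the inequality $\beta_1\cdots\beta_j\le\beta_l^{\,j-l}\beta_1\cdots\beta_l$.
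\end{proof}

\subsection{Taylor expansion along spheres}

Let $P$ be a form of degree $n$ on $k^m$. Fix a vector $\nu$ such that $g=\partial_\nu P$ is not the zero polynomial, and let $\xi$ range over a complement $k^{m-1}$ of $k\nu$. Consider the equation
$$P\big(z-g(z)^2\xi-g(z)\sigma\nu\big)=P(z).$$
After division by $g(z)^2$ it reads $\sigma=-\nabla P(z)\cdot\xi+G(z,\xi,\sigma)$, where $G$ is a polynomial of order at least two in $(\xi,\sigma)$. So it has a unique solution $\sigma\in k[z][[\xi]]$ without constant term. Put $\gamma(z,\xi)=g^2\xi+g\sigma\nu$. Then
\begin{equation}\label{chart}
P(z-\gamma(z,\xi))=P(z).
\end{equation}
By uniqueness, $\gamma(\lambda z,\lambda^{3-2n}\xi)=\lambda\gamma(z,\xi)$. Hence the coefficient of $\xi^\alpha$ in $\gamma$ has degree at most $2n|\alpha|$. For a polynomial $f$ write
$$f\big(w+\gamma(x-w,\xi)\big)=\sum_\alpha f_\alpha(x,w)\xi^\alpha,\qquad \ord_{x,y}f=\inf\{|\alpha|:f_\alpha(x,y)\ne0\}.$$
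The polynomial $f_\alpha$ has degree at most $2n|\alpha|$ in $x$, and at most $\deg f+2n|\alpha|$ in $w$.

When $x$ is fixed, we regard $f_\alpha$ as a polynomial in $w$ and write
$$U(w)=P(x-w),\qquad u_v(w)=(\partial_vP)(x-w),\qquad S_s=\{w:U(w)=s,\ g(x-w)\ne0\}.$$
For $y\in S_s$, the map $\xi\mapsto y+\gamma(x-y,\xi)$ is a formal parametrization of the smooth hypersurface $S_s$. Thus $\ord_{x,y}f\ge h$ if and only if $f\in\mathfrak m_y^h+(U-s)$. The Leibniz rule and (\ref{chart}) now give
\begin{equation}\label{deriv}
\ord_{x,y}f_\alpha\ge\ord_{x,y}f-|\alpha|\qquad(y\in S_s).
\end{equation}

The next lemma is a simple case of the argument used in zero estimates; compare \cite{P}.

\begin{lemma}\label{mult}
Let $V$ be irreducible of dimension $l\ge1$, let $h>0$, and suppose that $f$ does not vanish identically on $V$. Assume one of the following.

(a) $\mult_yf\ge h$ for all $y\in A\cap V$.

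(b) $V\subset\{U=s\}$, $A\subset S_s$, and $\ord_{x,y}f\ge h$ for all $y\in A\cap V$.

Then $A$ can be cut on $V$ at cost $1+h^{-1}\deg f$.
\end{lemma}

\begin{proof}
We prove (b). For (a), replace $S_s$ by $k^m$ and $f_\alpha$ by the usual Taylor coefficients.

For $0\le j\le l$ let $Z_j=\{y\in V\cap S_s:\ord_{x,y}f>jh/(l+1)\}$. These $l+1$ nested sets contain $A\cap V$ and have dimension less than $l$. So at each point of $A\cap V$ two consecutive sets $Z_j,Z_{j+1}$ have the same local dimension, and hence a common component $Y$ through that point.

Fix $j$, and consider all such $Y$ of codimension $c$ in $V$. The polynomials $f_\alpha$ with $|\alpha|\le jh/(l+1)$ define $Z_j$ in $V\cap S_s$. By (\ref{deriv}) they have order greater than $h/(l+1)$ at every point of $Y$. Intersect $V$ with $c$ generic linear combinations of them and with $l-c$ generic hyperplanes. The varieties $Y$ contribute $\sum\deg Y$ isolated points, each of multiplicity at least $(h/(l+1))^c$. By (B2),
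$$\sum\deg Y\le\Big(\frac{(l+1)(\deg f+2nh)}h\Big)^c\deg V.$$
The closures of the $Y$, for all $j$ and $c$, form the required cover.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{prime} and \ref{spread}}

Let $W\subset k^d$ be an affine subspace defined over $\F_q$. We call a nonempty set $E\subset W\cap\F_q^d$ \emph{spread in $W$} if no proper affine subspace of $W$ contains more than $\#E/(4d)$ of its points. It is enough to test subspaces defined over $\F_q$. Put
$$m=\dim W,\qquad e=d-m,\qquad r=m-e,\qquad N=q^{-e}\,\#E.$$
Note that $r$ and $d$ have the same parity. From now on $X\lessapprox Y$ means $X\le C(\log 4t)^CY$. The three theorems follow from one estimate.

\begin{theorem}\label{key}
There is $c_0\in(0,1)$ with the following property. Let $E$ be spread in $W$, and let $t$ be a power of two with $t(E)\le t\le c_0q$. Assume that $q$ is prime or that $t>c_0q/2$. If $r=1$, then $N\lesssim t$. If $r=2$, then $N\lesssim t^{4/3}$. If $r\ge3$, then
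\begin{equation}\label{alt}
N^2\lessapprox tq^{r-1}\qquad\text{or}\qquad N^{2r-1}\lessapprox t^{3r-2}q^{(r-1)(r-2)}.
\end{equation}
\end{theorem}

The three theorems are trivial for bounded $q$, so we assume that $c_0q\ge1$. Let $t_0$ be the largest power of two not exceeding $c_0q$, and let $E_0\subset\F_q^d$ satisfy $t(E_0)\le t_0$. For Theorem \ref{prime}, let $t$ be the least power of two with $t\ge t(E_0)$. For the other two theorems, let $t=t_0$.

Start with $k^d$, and pass to a proper subspace whenever one contains more than a fraction $1/(4d)$ of the current set. We arrive at a subspace $W$ in which $E=E_0\cap W$ is spread, with $\#E\ge(4d)^{-d}\#E_0$. If $r\le0$, then $\#E\le q^{\lfloor d/2\rfloor}$.

Suppose that $d$ is odd, and put $X=q^{-(d-1)/2}\#E=Nq^{(1-r)/2}$. If $r\le1$, then $X\lesssim t$. If $r\ge3$, then (\ref{alt}) gives
$$X^2\lessapprox t\qquad\text{or}\qquad X^{2r-1}\lessapprox t^{3r-2}q^{-3(r-1)/2}\le t^{(3r-1)/2}.$$
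In both cases $X\lessapprox t^{4/5}$, and so $X\lesssim t$. This proves (\ref{odd}).

Suppose that $d$ is even and $\#E_0>(4d)^dq^{d/2}$. Then $r\ge2$, and $X=q^{1-d/2}\#E=Nq^{1-r/2}$ is at least $q$. If $r=2$, then $X\lesssim t^{4/3}$. If $r\ge4$, then (\ref{alt}) gives
$$X^2\lessapprox tq\le tX\qquad\text{or}\qquad X^{2r-1}\lessapprox t^{3r-2}q^{-(r-2)/2}\le t^{(5r-2)/2}.$$
In both cases $X\lessapprox t^{9/7}$, and again $X\lesssim t^{4/3}$. This proves (\ref{even}). With $t=t_0$ it gives $\#E_0\lesssim q^{d/2+1/3}$. Theorem \ref{main} follows if we take for $E_0$ the points of the given set that determine at most $t_0$ distances to it.

In Theorem \ref{spread} we have $W=k^d$ and $r=d$, so (\ref{alt}) gives $\#E_0\lessapprox q^{d^2/(2d-1)}$, as required.

It remains to treat small planar sets in Theorem \ref{prime}. If $r=2$, the argument above needs no lower bound on $\#E_0$. Otherwise some line $\{y+\tau v\}$ contains $\gtrsim\#E_0$ points of $E_0$. It suffices to find $x\in E_0$ for which $\|x-y-\tau v\|_n$ is a nonconstant polynomial in $\tau$. If $\|v\|_n\ne0$, any $x$ will do. If $\|v\|_n=0$, then $E_0$ has a point $x$ off the line, since $\Delta_n(E_0)\ne\{0\}$. The coefficient of $\tau^{n-1}$ is then $\pm n\sum_jv_j^{n-1}(x_j-y_j)$. It is nonzero, because the kernel of this linear form in $x-y$ is spanned by $v$.

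\section{Proof of Theorem \ref{key}}

After a translation we identify $W$ with $k^m$ over $\F_q$. Let $P$ be the restriction of $\|\cdot\|_n$ to $W$. Call $z\in W$ \emph{regular} if every coordinate of $k^d$ that is not identically zero on $W$ is nonzero at $z$. At such a point the Hessian $H(z)$ of $P$ is the restriction of a nondegenerate diagonal form to a subspace of codimension at most $e$. Therefore
\begin{equation}\label{hess}
\dim\ker H(z)\le e\qquad(z\text{ regular}).
\end{equation}
In particular $P\ne0$, so each level set of $P$ has at most $nq^{m-1}$ rational points. This settles the case $r=1$, in which $m-1=e$.

Assume now that $r\ge2$. Choose $\nu\in k^m$ generically, so that $g(z)\ne0$ for all $z\in\F_q^m$ with $\nabla P(z)\ne0$. Put $D=nt$. Let $R_x(A;D',h)$ be the rank of the linear map
$$\Pi_{D'}\ni f\longmapsto\big(f_\alpha(x,y)\big)_{y\in A,\ |\alpha|<h}.$$
We shall need the inequality
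\begin{equation}\label{double}
R_x(A;2D,2h)\le2^mR_x(A;D,h).
\end{equation}
To prove it, fix a monomial order refining the degree. Call a monomial \emph{standard} for an ideal if it is not the leading monomial of an element of the ideal. Then $R_x(A;D',h)$ counts the standard monomials of degree at most $D'$ for $I_h=\{f:\ord_{x,y}f\ge h\text{ for all }y\in A\}$. Since $f\in I_h$ implies $f^2\in I_{2h}$, the monomial $w^{\lfloor\alpha/2\rfloor}$ is standard for $I_h$ whenever $w^\alpha$ is standard for $I_{2h}$. This gives (\ref{double}).

\subsection{Moving the pin}

\begin{definition}\label{adm}
Let $x\in E$, and let $h$ be an integer with $1\le h\le t$. A linearly independent set of vectors in $k^m$ is \emph{$h$-admissible at $x$} if there are subsets $E_1,\dots,E_L$ of $E$, with $L\lesssim\log 4t$, that cover all but at most $\#E/(8d)$ points of $E$ and have the following properties.

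(i) $\sum_lR_x(E_l;2D,2h)\lesssim t^m$.

(ii) For each vector $v$ in the set, each $l$ and each $s$, there are $a,b\in\Pi_{4D}$ such that
\begin{equation}\label{ab}
b(y)\ne0\quad\text{and}\quad\ord_{x,y}\big(a-u_v(y)b\big)>h
\end{equation}
for all $y\in E_l\cap S_s$.
\end{definition}

The implied constants are those produced by the next lemma. In (\ref{ab}) the factor $u_v(y)$ is a scalar, so the condition says that $a/b$ is constant to high order along the sphere at $y$. Admissibility is preserved if we decrease $h$ or remove vectors.

\begin{lemma}\label{pins}
Let $1\le i\le m$ and $1\le h\le t$. The set of $x\in E$ at which there is no $h$-admissible set of $i$ vectors can be cut at cost $h$ on every irreducible variety $V$ of dimension at least $i$.
\end{lemma}

\begin{proof}
Let $M(x)$ be the matrix of the map defining $R_x(E;2D,2h)$. Its entries have degree at most $4nh$ in $x$, and each row belongs to a point $y\in E$.

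\emph{Step 1: balancing the rows.} We use the minimum norm base of Fujishige \cite{Fu}. For a basis $I$ chosen among the rows of $M$ over $k(V)$, let $\mu_I(y)$ be the number of rows of $I$ that belong to $y$. Let $\mu$ be the point of least Euclidean norm in the convex hull of the vectors $\mu_I\in\mathbb R^E$. It is rational, so $\mu=\sum_Ic_I\mu_I$ over some family of bases, with positive rational $c_I$ of sum one. Write $\mu(A)=\sum_{y\in A}\mu(y)$ and $E^\lambda=\{y:\mu(y)\le\lambda\}$.

Each basis $I$ in the family minimizes $\langle\mu,\mu_I\rangle$ among all bases. Hence the rows of $I$ belonging to $E^\lambda$ span all rows belonging to $E^\lambda$, since otherwise an exchange would decrease this inner product. So the submatrix $M_\lambda$ belonging to $E^\lambda$ has rank $\mu(E^\lambda)$ over $k(V)$. Each point has a nonzero row, so taking $\lambda=\min\mu$ shows that $\mu\ge1/\#E$ everywhere. Also $\mu(E)\le\dim\Pi_{2D}\lesssim t^m$.

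Let $\Lambda$ be the least number $2^j$, $j\in\mathbb Z$, that is at least $16d\,\mu(E)/\#E$. At most $\#E/(16d)$ points have $\mu(y)>\Lambda$. From now on $\lambda$ runs over the numbers $2^j$ in $[1/\#E,\Lambda]$. There are $O(\log4t)$ of them, and
\begin{equation}\label{sums}
\sum_\lambda\mu(E^\lambda)\le2\Lambda\,\#E\lesssim t^m,\qquad\sum_\lambda\frac{\mu(E^\lambda)}\lambda\le2\,\#E.
\end{equation}

\emph{Step 2: the exceptional pins.} For each $I$ in the family and each $\lambda$, choose a minor $f_{I,\lambda}$ that does not vanish identically on $V$ and whose rows are the rows of $I$ belonging to $E^\lambda$. Put $\delta_\lambda(x)=\sum_Ic_I\mult_xf_{I,\lambda}$. If $A\subset E^\lambda$, the matrix of $f_{I,\lambda}$ has corank at least $\mu_I(A)-R_x(A;2D,2h)$ at $x$. Thus
\begin{equation}\label{drop}
\mu(A)\le R_x(A;2D,2h)+\delta_\lambda(x)\qquad\text{for all }A\subset E^\lambda.
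\end{equation}
Choose a positive integer $K$ for which all $Kc_I/\lambda$ are integers. By (\ref{sums}), the polynomial $\prod f_{I,\lambda}^{Kc_I/\lambda}$ has degree at most $8nhK\,\#E$. Its multiplicity at $x$ is $K\sum_\lambda\delta_\lambda(x)/\lambda$. Let $\eta>0$ be a small constant. By Lemma \ref{mult}(a), the points of $E$ at which
\begin{equation}\label{goodpin}
\sum_\lambda\frac{\delta_\lambda(x)}\lambda<\eta\,\#E
\end{equation}
fails can be cut on $V$ at cost $h$.

Fix $x\in E\cap V$ satisfying (\ref{goodpin}). The tangent cone of $V$ at $x$ has dimension $\dim V$, so it contains $i$ independent vectors. We show that they are $h$-admissible. Let $v$ be one of them.

\emph{Step 3: differentiating the matrix.} Let $R=\mu(E^\lambda)$, and let $R_0$ be the rank of $M_\lambda(x)$. By (\ref{drop}), $R-R_0\le\delta_\lambda(x)$. We claim that the map
$$\ker M_\lambda(x)\longrightarrow\operatorname{coker}M_\lambda(x)$$
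induced by $\partial_vM_\lambda(x)$ has rank at most $R-R_0$. Choose bases in which $M_\lambda(x)$ is an identity block of size $R_0$ bordered by zeros. A minor of size $R+1$ containing this block vanishes on $V$. It has multiplicity at least $R+1-R_0$ at $x$, so its homogeneous part of that degree vanishes on the tangent cone. The value of this part at $v$ is the corresponding minor of the induced map. This proves the claim.

Let $\psi(T)=\prod_{s\in\Delta_n(x,E)}(T-s)$. For $b\in\Pi_D$, the polynomial $\psi(U)b$ lies in $\ker M_\lambda(x)$ by (\ref{chart}). To differentiate, let $\varepsilon^2=0$, and for $y\in E$ put $s=U(y)$ and $w_\varepsilon=y+\gamma(x+\varepsilon v-y,\xi)$. Then (\ref{chart}) gives $U(w_\varepsilon)=s+\varepsilon(u_v(y)-u_v(w_0))$, so
$$(\psi(U)b)(w_\varepsilon)=\varepsilon\,\psi'(s)\big(u_v(y)-u_v(w_0)\big)b(w_0).$$
By the claim, there is a subspace $B\subset\Pi_D$ of codimension at most $\delta_\lambda(x)$ such that for $b\in B$ the derivative $\partial_vM_\lambda(x)(\psi(U)b)$ equals $M_\lambda(x)a_0$ for some $a_0\in\Pi_{2D}$. Given $s\in\Delta_n(x,E)$, put $a=a_0/\psi'(s)+u_vb\in\Pi_{2D}$. Then
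\begin{equation}\label{contact}
\ord_{x,y}\big(a-u_v(y)b\big)\ge2h\qquad(y\in E^\lambda\cap S_s).
\end{equation}

\emph{Step 4: making $b$ nonzero.} Let $A$ be the set of $y\in E^\lambda$ such that $\ord_{x,y}b\ge h$ for all $b\in B$. Then $R_x(A;D,h)\le\delta_\lambda(x)$. By (\ref{double}) and (\ref{drop}), $\mu(A)\le(2^m+1)\delta_\lambda(x)$. So $A$ contains $O(\delta_\lambda(x)/\lambda)$ points with $\mu(y)>\lambda/2$.

For the sets $E_l$ we take the sets $\{y:\lambda/2<\mu(y)\le\lambda\}$, with the sets $A$ for all $i$ vectors removed. By (\ref{goodpin}) at most $\#E/(16d)$ points are removed if $\eta$ is small. Property (i) follows from (\ref{sums}).

A generic $b\in B$ has $\ord_{x,y}b<h$ for all $y\in E^\lambda\setminus A$. Replace $a$ and $b$ by $\sum\theta_\alpha a_\alpha$ and $\sum\theta_\alpha b_\alpha$, summed over $|\alpha|<h$ with generic $\theta_\alpha\in k$. The new polynomials have degree at most $2D+2nh\le4D$, and the second has no zero in $E^\lambda\setminus A$. By (\ref{deriv}) and (\ref{contact}) they satisfy (\ref{ab}).
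\end{proof}

\subsection{Points on a single sphere}

\begin{lemma}\label{sphere}
Let $x\in E$, $A\subset E\cap S_s$ and $1\le h\le t$. Suppose that for each $y\in A$ the vector $x-y$ is regular and $x-y,v_1,\dots,v_i$ are linearly independent. Suppose also that for each $v_j$ there are $a_j,b_j\in\Pi_{4D}$ satisfying (\ref{ab}) on $A$. Then $A$ can be cut at cost $t/h$ on every irreducible $V\subset\{U=s\}$ of dimension $l\ge d-i$.
\end{lemma}

\begin{proof}
We may assume that $V$ meets $A$. Let $\tilde v_j$ be the vector whose coordinates are the $q$-th roots of those of $v_j$, and put $\tilde u_j=u_{\tilde v_j}$. Since $x$ and $P$ are defined over $\F_q$, we have $\tilde u_j(w)^q=u_{v_j}(w^q)$. This is congruent to $u_{v_j}(y)$ modulo $\mathfrak m_y^q$ for every rational point $y$. As $h<q$, the polynomial
$$G_j=a_j-b_j\tilde u_j^{\,q}$$
satisfies $\ord_{x,y}G_j>h$ on $A$. Its degree is $O(q)$.

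We first show that some $G_j$ does not vanish identically on $V$. Suppose the contrary. Fix $y\in A\cap V$ and put $z=x-y$. Since $z$ is rational, $z,\tilde v_1,\dots,\tilde v_i$ are independent. The differentials of $U,\tilde u_1,\dots,\tilde u_i$ at $y$ are nonzero scalar multiples of their images under $H(z)$. By (\ref{hess}) they span a space of dimension at least $i+1-e$. So some of these polynomials, together with at most $m-(i+1-e)<l$ coordinates, define a map $\Theta=(f_1,\dots,f_m)$ with invertible differential at $y$.

The closure $V'$ of $\Theta(V)$ has dimension $l$, and $V$ is a component of $\Theta^{-1}(V')$. Applying (B1) to the graph of $\Theta$, and then (B3) to $V'$, we find $l$ functions $f_j$, $j\in J$, algebraically independent on $V$, such that
$$\deg V\lesssim\deg V'\lesssim[k(V):k(f_j:j\in J)].$$
Since $U$ is constant on $V$ and fewer than $l$ coordinates were used, one of these functions is some $\tilde u_j$. Replacing it by its $q$-th power multiplies the degree of the field extension by $q$. But this power equals $a_j/b_j$ on $V$, so (B3) gives $q\deg V\lesssim t\deg V$. We fix $c_0$ so small that this is impossible.

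Choose $j$ with $G_j$ nonzero on $V$, and drop the index. If $t>c_0q/2$, we conclude by applying Lemma \ref{mult}(b) to $G$.

Suppose that $q$ is prime. For $|\alpha|=1$, the polynomial $ba_\alpha-ab_\alpha$ has degree $O(t)$. It does not change when a scalar multiple of $b$ is subtracted from $a$, so it has order at least $h$ on $A$. If one of these polynomials is nonzero on $V$, we apply Lemma \ref{mult}(b) to it.

Otherwise $a/b$ has zero differential on $V$, because the derivations $f\mapsto f_\alpha$, $|\alpha|=1$, span the tangent spaces of $S_s$. As $q$ is the characteristic, $a/b$ is a $q$-th power in $k(V)$, and so is $G/b$. Hence $G$ vanishes to order at least $q$ on every component of $V\cap\{G=0\}$ that meets $A$. By (B1) these components have total degree $O(\deg V)$, and $A$ is cut at cost $1$.
\end{proof}

The last lemma serves only to avoid a logarithmic loss when $r=2$.

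\begin{lemma}\label{rank}
If $A\subset\F_q^m\cap S_s$ and $h\ge1$, then
$$R_x(A;D,2h)\gtrsim\min\{t^{m-1},\ h(t/q)^{m-2}\,\#A\}.$$
\end{lemma}

\begin{proof}
After losing a factor $mn$ in $\#A$, we may assume that $\partial U/\partial w_m\ne0$ on $A$, and that $A$ projects injectively to the first $m-1$ coordinates. For polynomials in these coordinates, $\ord_{x,y}$ is the multiplicity at the projection of $y$. Those of multiplicity at least $2h$ at all projected points form an ideal of codimension $\gtrsim h^{m-1}\#A$. Its standard monomials are independent modulo the ideal and closed under division. Their exponents are less than $2hq$, since the ideal contains $(w_j^q-w_j)^{2h}$.

Let $D'=\lceil D/m\rceil$. It suffices to count standard monomials with all exponents less than $D'$. If every monomial with such exponents is standard, there are $\gtrsim t^{m-1}$ of them. If not, every standard monomial has at least one exponent less than $D'$. Reducing all exponents modulo $D'$ is then an $O((hq/t)^{m-2})$-to-one map on standard monomials, which gives the second bound.
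\end{proof}

\subsection{Conclusion of the proof}

Suppose that $x\in E$, and that we are given at most $m-1$ independent vectors, each belonging to an admissible set at $x$. Call $y\in E$ \emph{good} if $x-y$ is regular, $x-y$ lies outside the span of the vectors, $g(x-y)\ne0$, and $y$ is covered by the sets $E_l$ attached to each vector.

As $E$ is spread, the first two conditions exclude at most $\frac{d+1}{4d}\#E\le\frac38\#E$ points. The last excludes at most $\frac18\#E$. By (\ref{hess}), the regular points of $\{\nabla P=0\}$ lie on components of dimension at most $e$, so the third condition excludes only $O(q^e)$ further points. The theorem is trivial if $N\lesssim1$. We may therefore assume that at least $\frac14\#E$ points are good.

\emph{The case $r=2$.} Here $m=e+2$. By Lemmas \ref{pins} and \ref{count}, at most $C_1q^eh^2$ points of $E$ have no $h$-admissible set of $m-1$ vectors. Let $h\le t$ be the largest integer with $C_1h^2<N$. Then some $x\in E$ has such a set.

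Let $A_{l,s}$ be the set of good points in $E_l\cap S_s$. Since $d-(m-1)=m-1$, Lemma \ref{sphere} applies to the components of $\{U=s\}$. Using cost $q$ in lower dimensions, Lemma \ref{count} gives $\#A_{l,s}\lesssim q^et/h$. Lemma \ref{rank} then shows that
$$R_x(A_{l,s};D,2h)\gtrsim h(t/q)^e\,\#A_{l,s}.$$
The polynomial $\psi(U)/(U-s)\in\Pi_D$ is a nonzero constant on $S_s$, and it vanishes on the other spheres centered at $x$ that meet $E$. Multiplying by these polynomials, we see that $\sum_sR_x(A_{l,s};D,2h)\le R_x(E_l;2D,2h)$. Now sum over $l$ and use Definition \ref{adm}(i). We get $h(t/q)^e\,\#E\lesssim t^m$, that is, $Nh\lesssim t^2$. Either $h=t$ or $h\gtrsim N^{1/2}$, and in both cases $N\lesssim t^{4/3}$.

\emph{The case $r\ge3$.} Let $h_i(x)$ be the largest power of two $h\le t$ for which there is an $h$-admissible set of $i$ vectors at $x$, and put $h_i(x)=0$ if there is none. By pigeonholing, there is $E'\subset E$ with $\#E\lessapprox\#E'$ on which the sequence $h_1\ge\dots\ge h_m$ is constant. Put
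$$(\kappa_i,\beta_i)=\begin{cases}(1,q)&\text{if }h_i=0,\\ (h_i,t/h_i)&\text{if }0<h_i<t,\\ (q,1)&\text{if }h_i=t.\end{cases}$$
The $\kappa_i$ are nonincreasing, the $\beta_i$ are nondecreasing, and $\kappa_i\beta_i\le q$.

The set $E'$ can be cut at cost $\kappa_i$ in dimension $i$. For $h_i<t$ this is Lemma \ref{pins} with $h=\max\{1,2h_i\}$, and for $h_i=t$ it is automatic. Since $\kappa_1\cdots\kappa_e\le q^e$, Lemma \ref{count} gives
\begin{equation}\label{first}
N\lessapprox\kappa_{e+1}\cdots\kappa_m.
\end{equation}

Fix $x\in E'$. For each $i\le m-1$ with $h_i>0$, choose a vector $v_i$ from an $h_i$-admissible set of $i$ vectors, outside the span of $v_1,\dots,v_{i-1}$. By pigeonholing, there is a set $A$ of good points with $\#E\lessapprox t\,\#A$ that lies on one sphere $S_s$ and in one set $E_l$ for each $v_i$. For $e+1\le i\le m-1$, the set $A$ can be cut at cost $\beta_i$ on the subvarieties of $\{U=s\}$ of dimension $d-i$. This is Lemma \ref{sphere} if $h_i>0$, and it is automatic otherwise. These dimensions run from $m-1$ down to $e+1$, and below that we use cost $q$. By Lemma \ref{count},
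\begin{equation}\label{second}
N\lessapprox t\,\beta_{e+1}\cdots\beta_{m-1}.
\end{equation}

If $h_m=0$, the product of (\ref{first}) and (\ref{second}) gives $N^2\lessapprox tq^{r-1}$. If $h_{m-1}=t$, then (\ref{second}) gives $N\lessapprox t$, which implies the same bound. In the remaining case $0<h_m\le h_{m-1}<t$, so $\kappa_{m-1}\beta_{m-1}=t$ and $\kappa_m=h_m$. We obtain
$$N^2\lessapprox t^2q^{r-2}h_m\qquad\text{and}\qquad N\lessapprox t^rh_m^{1-r}.$$
Raising the first inequality to the power $r-1$ and multiplying by the second gives the other alternative in (\ref{alt}). Theorem \ref{key} is proved.

\section{Proof of Theorem \ref{pairs}}

We use Section \ref{prelim} with $m=2$ and $P=\|\cdot\|_n$, choosing $\nu$ so that $g$ has no zero in $\F_q^2\setminus\{0\}$. We may assume that $\#F\ge5n^2q/\epsilon$, since otherwise the bound is trivial. Then $\epsilon q\ge5n^2$, and $h=\lceil5n^2q^2/\#F\rceil$ is at most $q$.

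Let $B$ be the set of pins to be counted. By Lemma \ref{count}, it suffices to cut $B$ at cost $h/\epsilon$ on $V$, where $V$ is the plane or an irreducible curve. We may assume that $V$ has at least two rational points. Then, for each $y\in F$, the polynomial $g(x-y)$ does not vanish identically on $V$.

Let $M(x)$ be the matrix of $f\mapsto(f_\alpha(x,y))_{y\in F,\,|\alpha|<h}$ on $\Pi_{2nq}$. We claim that
\begin{equation}\label{kernel}
\dim_{k(V)}\ker M\le\dim\Pi_{nq+n}.
\end{equation}
Assume this for the moment. For $x\in B$, the kernel of $M(x)$ contains all multiples in $\Pi_{2nq}$ of $\prod_{s\in\Delta_n(x,F)}(U-s)$, a polynomial of degree at most $(1-\epsilon)nq$. So the rank drops by $\gtrsim\epsilon q^2$ at each point of $B\cap V$. A largest minor that is nonzero on $V$ therefore has multiplicity $\gtrsim\epsilon q^2$ at these points. Its degree is $O(hq^2)$, and Lemma \ref{mult}(a) completes the proof.

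To prove (\ref{kernel}), choose a rational point $x_0\in V$ and a formal arc $x=x_0+\tau^jv+\cdots$, with $v\ne0$, that is Zariski dense in $V$. This embeds $k(V)$ in $k((\tau))$. Let $U$ and $u_v$ refer to the pin $x_0$, and put
$$\Phi(w)=P(x-w)-P(x-w^q)\equiv U-U^q+\tau^j\big(u_v(w)-u_v(w^q)\big)\pmod{\tau^{j+1}}.$$
This polynomial has degree $nq$, and its coefficient of $w_1^{nq}$ is $\pm1$. Its reduction $U-U^q$ is squarefree. The irreducible factors of the reduction are the polynomials $U-s$, $s\in\F_q^*$, and the $n$ linear factors of $U$.

Suppose that $\Phi=\Phi_1\Phi_2$ with $n<\deg\Phi_1\le nq/2$. By Gauss's lemma we may take $\Phi_i\in k[[\tau]][w]$, with coefficient $\pm1$ at $w_1^{\deg\Phi_i}$. The reductions $\phi_1,\phi_2$ are coprime and have the same degrees as $\Phi_1,\Phi_2$. Hence $\phi_1$ is divisible by some $U-s$ with $s\ne0$.

Let $(a_1,a_2)$ be the first nonzero coefficient of $(\Phi_1,\Phi_2)$ at a positive power of $\tau$. We cannot have $\phi_2a_1+\phi_1a_2=0$, because then $\phi_i$ would divide $a_i$, contrary to the normalization. So this power is $\tau^j$, and
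$$\phi_2a_1+\phi_1a_2=u_v(w)-u_v(w^q).$$
Modulo $U-s$, the polynomial $\phi_2$ is congruent to one of degree at most $n$. Thus $u_v(w^q)$ is congruent to a polynomial of degree at most $nq/2+n$. This is less than $(n-1)q$, since $n\ge3$. Comparing leading forms, we find that $P(w)$ divides $(\partial_vP)(w^q)$. That is impossible, because $P$ has $n$ distinct linear factors and $(\partial_vP)(w^q)$ is the $q$-th power of a nonzero form of degree $n-1$.

So no factor of $\Phi$ has degree in $(n,nq/2]$. It follows that $\Phi$ has an irreducible factor $\Psi$ over $k((\tau))$ of degree at least $nq-n$. The cofactor vanishes at no more than $nq\le\frac12\#F$ points of $F$. By (\ref{chart}) and the identity $w^q-y=(w-y)^q$, we have $\ord_{x,y}\Phi\ge q\ge h$ for all $y\in F$. Hence $\ord_{x,y}\Psi\ge h$ on at least half of $F$.

If $f\in\ker M$, the curves $f=0$ and $\Psi=0$ meet with multiplicity at least $h$ at each of these points. Since $\frac12h\,\#F>2n^2q^2\ge\deg f\cdot\deg\Psi$, B\'ezout's theorem shows that $\Psi$ divides $f$. This proves (\ref{kernel}), and with it Theorem \ref{pairs}.

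\end{document}
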